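# Distances and Linear Constraints in Dynamic Directed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz, Vortmeier and Zeume maintained path lengths by first-order updates, provided that the graph is acyclic or undirected or that no edge is deleted. We treat directed graphs with cycles under both insertions and deletions. For any fixed number of non-negative edge costs, we maintain whether some path respects a given bound on each cost. An update takes $O(\log\log n)$ iterations of a first-order formula, even if polylogarithmically many edges change at once. The same bound holds for all path lengths in a class of graphs that contains the acyclic and the undirected ones. With plain first-order updates, we maintain all path lengths up to $2^{O(\sqrt{\log n})}$ in arbitrary directed graphs.

## 1 Introduction

A graph query often asks for more than the existence of a path. It may limit the length and the price of a connection, or compare the lengths of two connections. When the graph changes, the answers should be updated in very little parallel time. In the framework of Patnaik and Immerman [19], the queries that admit updates in constant parallel time form the class DynFO.

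Muñoz, Vortmeier and Zeume [18] considered *all distances*, the set of triples $(s,t,\ell)$ such that some path from $s$ to $t$ has length $\ell$. They placed this query in DynFO for acyclic graphs, for undirected graphs, and under insertions. They also maintained conjunctive regular path queries (CRPQs) with linear constraints on acyclic graphs and under insertions. They conjectured that distances are in DynFO for all directed graphs.

The difficulty is the deletion of an edge that lies on many cycles. Such an edge can offer a short way between all pairs of nodes. The old distances then say little about the new ones.

**Goal.** *Maintain numerical information about paths when the graph has directed cycles and edges are deleted.*

**Contributions.** The class DynFOLL [5] allows an update formula to be iterated $O(\log\log n)$ times. We show that the following are in DynFOLL under insertions and deletions of polylogarithmically many edges per step:

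- reachability under simultaneous upper bounds on a fixed number of non-negative costs, in arbitrary directed graphs, and also with negative costs if no cycle is negative (Theorem 6);
- all distances in graphs in which every node that lies on a cycle lies on one of polylogarithmic length (Corollary 8);
- CRPQs with linear constraints, as long as no cycle increases the left-hand side of a constraint (Corollary 10).

We also show that all distances up to $2^{O(\sqrt{\log n})}$ are in DynFO for arbitrary directed graphs under single insertions and deletions (Theorem 9).

The main tool is a polynomial-size *dictionary* of paths, computable in NC. After any $f$ deletions, the cost vector of every optimal path is attained by a concatenation of $f^2\operatorname{polylog} n$ surviving dictionary paths (Theorem 2).

These results do not settle the conjecture of [18]. The depth $O(\log\log n)$ is not constant, and Theorem 7 leaves a range of exact lengths uncovered in general graphs.

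**Related work.** Directed reachability is in DynFO [6]. Distances can be maintained with majority gates [12], also under changes of polylogarithmic size [8]. Parity gates suffice for shortest distances in certain graph classes [4]. Replacing either kind of gate by polynomial-size circuits of AND, OR and NOT gates costs depth $\Theta(\log n/\log\log n)$.

The closest result is by Datta, Khan, Mukherjee, Tschirbs, Vortmeier and Zeume [5]. They maintain shortest distances in DynFOLL for acyclic and for undirected graphs, and list general directed graphs as open, even under single changes. The case of one cost in Theorem 6 answers this question.

Decomposing replacement paths into precomputed paths goes back to the undirected restoration lemma [1]. Our construction draws on expander hierarchies for edge failures [20] and on length-constrained expander decompositions [11, 10]. It uses the cut-matching game [16], an entropy potential as in [15], and Bourgain's sampling argument [2]. Spreading a computation over many updates is the technique of [7]. Theorem 9 uses replacement path coverings [21], derandomized by hashing as in [14].

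**Outline.** Section 2 fixes notation. Section 3 constructs the dictionary, and Section 4 derives the dynamic programs. Section 5 states what remains open.

## 2 Preliminaries

**Dynamic complexity framework.** The domain has $n$ elements and carries built-in arithmetic. Tuples encode polynomially bounded numbers, and also the nodes of polynomially large graphs. The input is initially empty, and the auxiliary relations have a first-order initialization.

After each modification, a DynFO program redefines its auxiliary relations by first-order formulas. A DynFOLL program may iterate these formulas $O(\log\log n)$ times. A *polylogarithmic modification* inserts and deletes at most $\log^a n$ edges, where $a$ is an arbitrary fixed constant.

**Graphs and costs.** Graphs are directed and may have parallel edges. As in [18], a *path* may repeat nodes and edges. It is *simple* if no node repeats. A *cycle* is a non-empty closed path. We write $G[C]$ for the subgraph induced by $C$, and $G-F$ for $G$ without the edges in $F$.

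Functions on edges extend to sets and paths by summation, with multiplicities in the case of paths. A *cost function* assigns to each edge a vector in $\mathbb Z^d$. The dimension $d$ is fixed and all entries are polynomially bounded. Vectors are compared coordinatewise. A graph is *conservative* if all its cycles have cost at least $\vec 0$.

**Parallel computation.** Every function in uniform NC can be computed by polylogarithmically many iterations of a first-order formula [13]. We use the following subroutine.

**Fact 1.** *For a network with polynomially bounded integer capacities and integer costs $w$, one can compute in NC:*

1. *an integral circulation of minimum cost, decomposed into closed paths;*
2. *integer potentials $p$ such that the reduced cost $\bar w(u,v)=w(u,v)+p(u)-p(v)$ is non-negative on unsaturated arcs and non-positive on arcs that carry flow.*

To see this, subdivide loops and replace each arc by parallel arcs of capacity one. Form a bipartite graph with a left and a right copy of every arc. Join $a$ to $b$ with weight $w(a)$ if $b$ starts where $a$ ends, and join $a$ to itself with weight $0$. Its perfect matchings describe the decomposed circulations. The potentials are distances from an added source in the residual network.

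Weighted bipartite matching with polynomially bounded weights is in NC, by a theorem of Chatterjee, Ghosh, Gurjar, Raj and Thierauf [3]. A matching itself is obtained by the method of [9]. This is our only use of [3]. With the classical randomized algorithm [17] in its place, our DynFOLL results hold for non-uniform programs.

## 3 Paths under Edge Deletions

Let $P$ be a simple path in $G-F$, and let the node $a$ precede the node $b$ on $P$. A *forward shortcut* is a path in $G-F$ from $a$ to $b$ that costs strictly less than the subpath $P[a,b]$ in every coordinate. A *backward shortcut* is a path in $G-F$ from $b$ to $a$ with the same cost bound.

**Theorem 2.** *Fix $d$. Let $G$ have a cost function $c$ with positive entries, and let $N\ge2$ bound the numbers of nodes and edges and all entries. One can compute in NC a set $\mathcal D$ of $N^{O(1)}$ paths with the following property. For every $f\ge1$, every set $F$ of at most $f$ edges and every simple path $P$ in $G-F$, at least one of these statements holds.*

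*(a) Some concatenation of at most $f^2(\log N)^{O(1)}$ paths from $\mathcal D$ avoids $F$ and has the same endpoints and cost as $P$.*

*(b) $P$ has a forward shortcut and a backward shortcut.*

Neither $\mathcal D$ nor the time to compute it depends on $f$. This is essential later, because edges continue to be deleted while $\mathcal D$ is being computed.

The idea is to put *tolls* on edges, so that regions connected by closed paths of small toll cannot be separated by few deletions. The dictionary then stores paths of small toll. We begin with a lemma on metrics.

### 3.1 Finding separated sets

**Lemma 3.** *Consider a pseudometric on $m$ points, with distances at most $2$ and average distance at least $\varepsilon$ over all ordered pairs. Let $k_0\ge\log_2m$ be an integer, and put $\gamma=\varepsilon/(200(k_0+4)^2)$. Then there are sets $X,Y$ of at least $\gamma m$ points each, at distance at least $\gamma$ from each other. If $2^{k_0}$ is polynomially bounded, they can be found in NC.*

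*Proof.* Let $\eta=\varepsilon/(4(k_0+1))$. For $0\le k\le k_0$ and $1\le j\le k_0+4$, choose a set $Z$ that contains each point with probability $p=2^{-j}$, pairwise independently. Put

$$X=\{v: \operatorname{dist}(v,Z)\le k\eta\},\qquad Y=\{v:\operatorname{dist}(v,Z)>(k+1)\eta\}.$$

These sets are at distance at least $\eta\ge\gamma$. Affine maps over the field with $2^{k_0+4}$ elements provide the sample space, so all choices can be inspected in parallel.

At least $\varepsilon m^2/8$ unordered pairs $\{u,v\}$ have distance greater than $\varepsilon/2$. Fix one. Let $n_k$ be the size of the larger of the two balls of radius $k\eta$ around $u$ and $v$. Some $k\le k_0$ satisfies $n_{k+1}\le2n_k$.

By symmetry, assume that the ball $B$ of radius $k\eta$ around $u$ has size $n_k$. The ball $B'$ of radius $(k+1)\eta$ around $v$ is disjoint from $B$, and $|B'|\le2|B|$. Choose $j$ with $1/12<p|B|\le1/6$. With probability at least

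$$p|B|\,(1-3p|B|)\ge 1/24,$$

the set $Z$ contains exactly one point of $B\cup B'$, and this point lies in $B$. Then $u\in X$ and $v\in Y$.

Averaging over $k$, $j$ and $Z$ yields a choice with $|X||Y|\ge\varepsilon m^2/(192(k_0+4)^2)\ge\gamma m^2$. ∎

### 3.2 Computing tolls

**Lemma 4.** *Let $G=(V,E)$ have lengths $\lambda:E\to\mathbb N$ and weights $\mu:E\to\mathbb N$, and let $\rho,s$ be positive integers. Suppose that $N\ge2$ bounds $|V|$, $|E|$ and all these numbers, and that $s\le(\log N)^{O(1)}$. There is an integer $\Gamma\le(\log N)^{O(1)}$, depending only on $N$ and $s$, for which one can compute in NC a toll $x:E\to\mathbb N$ with these properties.*

1. *$x(E)\le\mu(E)/s$.*
2. *Let $h$ be a node, and let $A,B$ be sets of edges, each of which lies on a closed path through $h$ of $(\lambda+x)$-length at most $\rho$. Suppose that $f\ge1$ and*
$$\mu(A)-x(A)/2\ge f\rho\Gamma,\qquad \mu(B)-x(B)/2\ge f\rho\Gamma.$$
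*Then, for every set $F$ of at most $f$ edges, $G-F$ has a path of $\lambda$-length at most $\rho\Gamma$ from the tail of an edge in $A$ to the tail of an edge in $B$.*

*Proof.* Every edge $e$ owns $\mu(e)$ *tokens*, located at its tail. There are at most $N^2$ tokens. Put $\varepsilon=1/(100s)$, take $\gamma$ from Lemma 3 with $k_0=\lceil2\log_2N\rceil$, and set

$$H=\frac{2k_0}{\gamma},\qquad T=\frac{16k_0}{\gamma^3},\qquad \Lambda=\frac{2\rho H}{\varepsilon},\qquad \kappa=\frac{\Lambda H}{\varepsilon},\qquad \Gamma=\frac{64TH^2}{\varepsilon^2}.$$

All five numbers are integers.

We recursively split $V$ into *clusters* and process disjoint clusters in parallel. Initially $x=0$. Some tokens are *discarded* along the way, and each discarded token adds $2$ to the toll of its edge. A cluster without tokens is not processed.

*A round.* Let $C$ be a cluster with $m$ tokens. We keep a doubly stochastic $m\times m$ matrix $M$, initially the identity. The cluster is *finished* as soon as

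$$\sum_{i,j}|M(i,j)-1/m|\le\varepsilon m. \tag{1}$$

Suppose that (1) fails. The mean of the rows is the uniform vector, so by convexity the rows have average pairwise $\ell_1$-distance at least $\varepsilon$. Lemma 3 gives token sets $X,Y$ of size at least $\gamma m$ whose rows are at distance at least $\gamma$.

Build a network from two copies of $G[C]$, in which every edge $e$ has capacity $\kappa$ and cost $\lambda(e)$. Add the following arcs of capacity one:

- for each token of $X$, an arc of cost $-\Lambda$ from the second copy of its location to the first;
- for each token of $Y$, an arc of cost $0$ from the first copy of its location to the second.

Apply Fact 1. The circulation uses the same number $a$ of tokens from $X$ and from $Y$. Write its cost as $-W$. Then $0\le W\le m\Lambda$, and the total $\lambda$-length of the circulation is at most $m\Lambda$.

*Mixing.* Suppose that $a\ge\gamma m/2$. Map every used token to the next token on its closed path, and fix all other tokens. This defines a permutation $\pi$ that sends the used tokens of $X$ into $Y$ and conversely. It comes with a path in $G[C]$ from each token $i$ to $\pi(i)$. These paths traverse each edge at most $2\kappa$ times in total.

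Replace each row $i$ by the mean of rows $i$ and $\pi(i)$, and start another round. By Pinsker's inequality, the entropy of the mean of two distributions $u,v$ exceeds their mean entropy by at least $\|u-v\|_1^2/8$. The sum of the row entropies therefore grows by at least $\gamma^3m/16$. It never exceeds $m\ln m$, so a cluster has at most $T$ mixing rounds.

*Splitting.* Suppose that $a<\gamma m/2$. The sets $X'\subseteq X$ and $Y'\subseteq Y$ of unused tokens have size at least $\gamma m/2$.

Put $y=\max(0,-\bar w)$ on the arcs of the network. Then $y$ vanishes on unsaturated arcs, and $W$ is the sum of $y$ times capacity over all arcs. Let $x_C(e)$ be the sum of $y$ over the two copies of $e$, and add $x_C$ to $x$. The added toll is at most

$$W/\kappa\le\varepsilon m/H.$$

Every closed path in the network has non-negative $(w+y)$-cost, since the potentials cancel. Moreover, $y$ vanishes on the arcs of $X'$ and $Y'$. Hence every closed path in $G[C]$ that visits the locations of a token in $X'$ and a token in $Y'$ has $(\lambda+x_C)$-length at least $\Lambda$.

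For $v\in C$, let $\delta(v)$ be the least $(\lambda+x_C)$-length of a closed path in $G[C]$ through $v$ and a location of $X'$. It is infinite if there is no such path. Thus $\delta=0$ on $X'$ and $\delta\ge\Lambda$ on $Y'$.

One of the $H/\varepsilon$ intervals $(2\rho k,\,2\rho(k+1)]$, for $0\le k<H/\varepsilon$, contains the $\delta$-values of at most $\varepsilon m/H$ tokens. Discard these tokens, and split $C$ into

$$\{v:\delta(v)\le2\rho k+\rho\}\quad\text{and}\quad\{v:\delta(v)>2\rho k+\rho\}.$$

Each part has at most $(1-\gamma/2)m$ tokens, so the recursion has depth at most $H$. Over all splits, the added tolls $x_C$ sum to at most $\varepsilon\mu(E)$, and at most $\varepsilon\mu(E)$ tokens are discarded.

If $u,v$ lie on a closed path in $G[C]$ of $(\lambda+x_C)$-length at most $\rho$, then $\delta(u)\le\delta(v)+\rho$. Induction over the splits therefore gives:

$(*)$ *A closed path of $(\lambda+x)$-length at most $\rho$ through the location of a token that is never discarded lies inside the finished cluster of that token.*

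*Finished clusters.* The matrix $M$ of a finished cluster is a product of at most $T$ matrices $(I+\Pi)/2$, where the $\Pi$ are the permutation matrices of its mixing rounds. It thus describes a flow in which token $i$ sends the amount $M(i,j)$ to token $j$, along concatenations of the paths of these rounds.

All factors are doubly stochastic, so each path of each round carries $1/2$ in total. Consequently every edge carries at most $T\kappa$. The total length of the flow, weighted by amounts, is at most $Tm\Lambda$.

We discard a token if its row or its column has $\ell_1$-distance more than $1/4$ from the uniform vector. By (1), this concerns at most $8\varepsilon m$ tokens. We also discard a token if its outgoing or its incoming flow has total length more than $T\Lambda/\varepsilon$. This concerns at most $2\varepsilon m$ tokens.

This completes the construction. It has at most $(H+1)(T+1)$ successive rounds, each in NC. Property 1 holds because

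$$x(E)\le\varepsilon\mu(E)+2\cdot11\varepsilon\mu(E)\le\mu(E)/s.$$

*Property 2.* The sets $A$ and $B$ each own at least $z=f\rho\Gamma$ tokens that were never discarded. Choose exactly $z$ for each, forming sets $A'$ and $B'$. By $(*)$, they all belong to the finished cluster that contains $h$. Let $M$ be its matrix, of order $m$.

The amounts $\alpha_j=\sum_{i\in A'}M(i,j)$ satisfy $\sum_j|\alpha_j-z/m|\le z/4$. From the flow sent by $A'$, remove:

- all paths that meet $F$, which carry at most $fT\kappa\le z/16$;
- all paths longer than $16T\Lambda/\varepsilon$, which carry at most $z/16$.

If $m_0$ of the $m$ tokens receive none of the remaining flow, then $m_0z/m\le z/8+z/4$. So more than half of the $m$ tokens are reachable from $A'$ in $G-F$ within length $16T\Lambda/\varepsilon$.

The same argument for columns shows that more than half of them reach $B'$ within this length. Some token has both properties. This gives a path of length at most $32T\Lambda/\varepsilon\le\rho\Gamma$. ∎

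### 3.3 The dictionary

*Proof of Theorem 2.* Let $U$ be the least power of two with $U\ge N^2$. A *scale* is a vector $D\in\{1,2,4,\dots,U\}^d$. There are $\sigma=(\log_2U+1)^d$ scales. Each defines integer lengths

$$\lambda_D(e)=\sum_{k=1}^d c_k(e)\,U/D_k.$$

Put $L=\lceil\log_2(NU)\rceil+1$, $r=2L+3+d$ and $\rho=rU$.

Let $x_0(e)=U$ for all edges. Given $x_i$, apply Lemma 4 for every scale $D$, with $\lambda=\lambda_D$, $\mu=x_i$ and $s=2\sigma$. Use a common polynomial size bound, so that $\Gamma$ is always the same. Let $x_{i+1}$ be the sum of the resulting tolls.

Then $x_{i+1}(E)\le x_i(E)/2$, and hence $x_L=0$. Increasing a toll only strengthens the hypotheses of Property 2. That property therefore holds for $\mu=x_i$ and $x=x_{i+1}$ at every scale.

Write $y_i=x_{i+1}+\dots+x_L$. The dictionary $\mathcal D$ contains all single edges. In addition, for all $i<L$, all nodes $u,v$ and all $b\in\{0,\dots,N^2\}^d$, it contains one path $Q$ from $u$ to $v$ with

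$$c(Q)=b\quad\text{and}\quad y_i(Q)\le LU,$$

if such a path exists. These paths have at most $N^2$ edges. They are found in NC in the polynomial-size graph whose nodes also record the cost and toll accumulated so far.

*Windows.* Fix $F$ and $P$. A subpath of $P$ is *covered* if some dictionary path that avoids $F$ has the same endpoints and cost. Repeatedly cut off the shortest uncovered prefix of what remains of $P$, and call these prefixes *windows*.

Each window is a covered path followed by one edge, and the final remainder is covered. With $w$ windows, we therefore obtain a concatenation as in (a) of at most $2w+1$ paths. Put

$$J=4f\Gamma r+6\Gamma r+2.$$

It suffices to prove (b) under the assumption $w\ge f(2L+1)L\sigma J$.

The *level* of a non-empty subpath $S$ of $P$ is the largest $i$ with $x_i(S)\ge U$. It lies in $\{0,\dots,L-1\}$ and does not decrease when $S$ is extended. A window of level $i$ has $y_i$-toll at most $LU$. So the dictionary contains a path $Q$ with the same endpoints and cost and with $y_i(Q)\le LU$. Since the window is uncovered, $Q$ meets $F$.

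Some edge of $F$ occurs in these paths for at least $w/f$ windows. Let $h$ be its tail.

*Segments and peaks.* Cut $P$ at the starts of these windows, and ignore the part before the first cut. This gives consecutive segments $S_1,S_2,\dots$

In $S_j$, replace the initial window by its dictionary path. The result passes through $h$, so we can write it as $\alpha_j\beta_j$, where $\alpha_j$ ends at $h$. It has the same endpoints and cost as $S_j$. For every $i<L$ that is at least the level of $S_j$, we have

$$x_{i+1}(\alpha_j\beta_j)\le(L+1)U. \tag{2}$$

Call $S_j$ a *peak* if it has two neighbours and its level is at least both of theirs. A sequence of levels without a peak consists of a strictly decreasing part followed by a strictly increasing part. Thus any $2L+1$ consecutive segments contain a peak, and there are at least $L\sigma J$ peaks.

Assign to a peak $S_j$ the scale $D$ with

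$$D_k/2<c_k(S_{j-1}S_jS_{j+1})\le D_k\quad\text{for all }k. \tag{3}$$

Choose $J$ peaks with the same level $i$ and the same scale $D$.

Each chosen peak $S_j$ lies on the closed path $\beta_{j-1}S_j\alpha_{j+1}$ through $h$. By (3), this path has $\lambda_D$-length at most $dU$. By (2), its $x_{i+1}$-toll is at most $(2L+3)U$. The sum is at most $\rho$. The definition of levels also gives

$$x_i(S_j)-x_{i+1}(S_j)/2\ge U/2.$$

*Shortcuts.* Let $A$ consist of the edges of the first $2f\Gamma r$ chosen peaks, and $B$ of the edges of the last $2f\Gamma r$. The peaks are edge-disjoint because $P$ is simple. Hence Property 2 applies to $A$ and $B$.

It yields a path in $G-F$ from a node $a$ in the first group to a node $b$ in the last, of $\lambda_D$-length at most $\Gamma rU$. The cost of this path is at most $\Gamma rD$.

There are $6\Gamma r+2$ chosen peaks between the two groups. For all but the first and last of them, $P[a,b]$ contains $S_{j-1}S_jS_{j+1}$. Each segment occurs in at most three such triples, so (3) gives

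$$c_k(P[a,b])>\tfrac13\cdot6\Gamma r\cdot D_k/2=\Gamma rD_k\quad\text{for all }k.$$

We have found a forward shortcut. Exchanging $A$ and $B$ in Property 2 gives a backward shortcut. ∎

## 4 Dynamic Queries with Numerical Constraints

A dynamic program cannot compute a dictionary within one update. It can, however, always have a recent one.

**Lemma 5.** *Let $G\mapsto\mathcal D(G)$ be an NC function that returns a set of paths of $G$. Under polylogarithmic modifications, there is a polylogarithmic $f$ such that a DynFOLL program can do the following at every step.*

1. *It stores $\mathcal D(G)$ for an earlier graph $G$ that differs from the current graph $G'$ in at most $f$ edges.*
2. *Call the edges of $G'$, and the paths of $\mathcal D(G)$ that lie in $G'$,* pieces. *For any fixed polylogarithmic $K$, it computes a set of triples $(s,t,b)$, each realized by a path of $G'$ from $s$ to $t$ of cost $b$. The set includes all triples realized by at most $K$ pieces.*

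*Proof.* Computing $\mathcal D(G)$, together with the endpoints, edge sets and costs of its paths, takes a polylogarithmic number $\tau$ of first-order iterations. Divide time into phases of $\tau$ steps. Copy the graph at the start of a phase, perform one iteration per step, and use the result during the next phase. The first phase uses the empty graph. The copy in use is at most $2\tau$ steps old, which proves the first claim.

Whether a stored path lies in $G'$ is a first-order condition. Start with the triples of all pieces and all empty paths. In each iteration, combine $(s,u,b)$ and $(u,t,b')$ into $(s,t,b+b')$. Then $\lceil\log_2K\rceil=O(\log\log n)$ iterations suffice, and all numbers remain polynomially bounded. ∎

Below, $F$ denotes the set of edges of $G$ that are missing from $G'$. Edges of $G'$ that are not in $G$ are called *new*.

### 4.1 Maintaining Distances

**Theorem 6.** *Fix $d$. For conservative graphs with costs in $\mathbb Z^d$, and for polynomially bounded vectors $b$, the relation*

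$$\{(s,t,b):\text{ some path from $s$ to $t$ has cost at most } b\}$$

*can be maintained in DynFOLL under polylogarithmic modifications. In particular, this holds for all directed graphs with non-negative costs.*

*Proof.* Consider a conservative graph $G$ with $\nu$ nodes. Let $p_k(v)$ be the least $k$-th cost coordinate of a path ending in $v$, with the empty path included. These numbers are computable in NC. For an edge $e$ from $u$ to $v$, define

$$\hat c(e)=c(e)+p(u)-p(v)\ge\vec0,\qquad c^+(e)=\nu\,\hat c(e)+\vec1.$$

Let $\mathcal D(G)$ be the dictionary for $c^+$. Apply Lemma 5, recording the original costs $c$. The program outputs $(s,t,b)$ if it has computed a triple $(s,t,b')$ with $b'\le b$. Every output is correct.

Conversely, suppose that $G'$ has a path from $s$ to $t$ of cost at most $b$. As $G'$ is conservative, we may take it to be simple. It consists of at most $f$ new edges and at most $f+1$ simple paths in $G-F$. Let $S$ be one of the latter.

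Among the paths in $G-F$ with the same endpoints as $S$ and with $c^+$-cost at most $c^+(S)$, choose $P$ with the least sum of $c^+$-coordinates. Then $P$ is simple and has no forward shortcut. Theorem 2 gives a concatenation $Q$ of polylogarithmically many pieces with these endpoints and with $c^+(Q)=c^+(P)$.

Since $S$ has fewer than $\nu$ edges, we have for every $k$

$$\nu\,\hat c_k(Q)\le c_k^+(Q)\le c_k^+(S)<\nu\,(\hat c_k(S)+1).$$

Hence $\hat c(Q)\le\hat c(S)$, and therefore $c(Q)\le c(S)$. Replacing every $S$ in this way gives a path of cost at most $b$ with polylogarithmically many pieces. ∎

We next turn to exact lengths, up to an arbitrary fixed polynomial. For a path $P$, let $g(P)$ be the length of a shortest cycle that shares a node with $P$. Put $g(P)=\infty$ if there is none.

**Theorem 7.** *Fix a polylogarithmic bound $\Delta\ge2$. For arbitrary directed graphs under polylogarithmic modifications, a DynFOLL program maintains a subset of all distances with the following property. It contains $(s,t,\ell)$ whenever some path $P$ of length $\ell$ from $s$ to $t$ satisfies one of these conditions:*

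*(a) $\ell$ exceeds the shortest distance from $s$ to $t$ by at most $\Delta$;*

*(b) $g(P)\le\Delta$;*

*(c) $g(P)\ge\ell/\Delta$.*

*Proof.* For all $q\le\Delta+1$, form the product of the input graph with a directed cycle of length $q$. The disjoint union of these products undergoes polylogarithmic modifications. Theorem 6 therefore gives the least length $d_q(s,t,j)$ of a path from $s$ to $t$ whose length is congruent to $j$ modulo $q$.

For (a), output all triples $(s,t,d_q(s,t,j))$ with $q=\Delta+1$. A length as in (a) is the least one in its residue class, so it is output. Taking $s=t$, we learn in particular which nodes lie on a cycle of any given length $q\le\Delta$.

For (b), output $(s,t,\ell)$ if some node $z$ lies on a cycle of length $q\le\Delta$ and there are $j,j'$ with

$$d_q(s,z,j)+d_q(z,t,j')\le\ell,\qquad j+j'\equiv\ell\pmod q.$$

Repeating the cycle then gives a path of length exactly $\ell$. Every path as in (b) passes this test.

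For (c), output the triples of Lemma 5 for the dictionary with unit costs. By (b), we may assume $g=g(P)>2$. Cut $P$ into $O(\Delta)$ subpaths of length at most $g/2$. They are simple, so each contains at most $f$ new edges. Cut them further at those edges.

A resulting subpath of $G-F$ has no backward shortcut, since such a shortcut would close a cycle of length less than $g$ through a node of $P$. By Theorem 2, polylogarithmically many pieces realize its endpoints and its exact length. The same follows for $P$. ∎

**Corollary 8.** *Fix a polylogarithmic $\Delta$. Consider the directed graphs in which every node that lies on a cycle lies on one of length at most $\Delta$. For these graphs, all distances up to any fixed polynomial can be maintained in DynFOLL under polylogarithmic modifications. So can reachability in the product of a constant number of them.*

*Proof.* Every path satisfies (b) or (c). In a product of $m$ graphs, one tuple of nodes reaches another exactly if the factors contain corresponding paths of a common length at most $n^m$. ∎

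This class contains all acyclic and all undirected graphs, as well as undirected components joined in an acyclic fashion. The answers are correct whenever the current graph belongs to the class. Earlier graphs may be arbitrary.

For shorter paths, constant update depth suffices on all graphs.

**Theorem 9.** *For every constant $a\in\mathbb N$, all distances up to $h=2^{a\lceil\sqrt{\log_2 n}\rceil}$ in arbitrary directed graphs can be maintained in DynFO under single insertions and deletions.*

*Proof.* For $j,\ell\le h$, let $R(s,t,j,\ell)$ state that there are $j$ paths from $s$ to $t$, possibly equal, of total length $\ell$. It is shown in [18, Section 4.1] that $R$ has first-order updates under insertions. For a given graph, $R$ can be computed in $\tau=\Theta(\sqrt{\log n})$ first-order iterations, by doubling first the length and then the number of paths.

We start a thread every $\tau$ steps. A thread spends $\tau$ steps on initialization. It then catches up for $\tau$ steps by processing two modifications per step, and it supplies the answers for another $\tau$ steps. Until the first such thread is ready, we use one for the empty graph, whose initialization is first-order. Only constantly many threads are active at once.

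Let $E^+$ consist of the edges that were present when the thread started or have been inserted since. This set only grows. Let $F\subseteq E^+$ consist of the edges that are currently absent, so $|F|\le3\tau$. Identify edges with numbers below $n^2$.

For every prime $p\le p_0$ and every set $Z$ of at most $3\tau$ residues modulo $p$, the thread maintains $R$ for the graph

$$E_{p,Z}=\{e\in E^+: e\bmod p\notin Z\}.$$

These graphs undergo insertions only. We choose $p_0=2^{O(\sqrt{\log n})}$ such that there are more than $6\tau h\log_2n$ primes up to $p_0$. A pair $(p,Z)$ has $O(\log n)$ bits and is encoded by a tuple of fixed arity.

Output $(s,t,\ell)$ if $R(s,t,1,\ell)$ holds for some $E_{p,Z}$ that is disjoint from $F$. Every output is correct.

Conversely, let $P$ be a current path of length at most $h$. The numbers $|e-e'|$, for $e$ on $P$ and $e'\in F$, are non-zero. Together they have at most $6\tau h\log_2n$ prime divisors, so some prime $p\le p_0$ divides none of them. If $Z$ consists of the residues of $F$, then $E_{p,Z}$ contains $P$ and avoids $F$. ∎

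### 4.2 Maintaining CRPQs

A CRPQ with linear constraints asks for paths $\pi_1,\dots,\pi_m$ between the values of its node variables. The label of $\pi_i$ must belong to a fixed regular language $L_i$. The vectors $z_i$ of letter counts of the paths must satisfy

$$A_1z_1+\dots+A_mz_m\ge b,$$

where the $A_i$ are fixed integer matrices. We also allow the entries of $b$ to be polynomially bounded free variables of the query.

A labeled graph is *conservative for the query* if $A_iz\le\vec0$ for all $i$ and for the letter-count vector $z$ of every cycle. Acyclic graphs are conservative for every query. If the constraints are upper bounds on non-negative combinations of letter counts, then every graph is conservative.

**Corollary 10.** *Every CRPQ with linear constraints can be maintained in DynFOLL under polylogarithmic modifications, on the graphs that are conservative for it.*

*Proof.* For each $i$, form the product of the graph with an automaton for $L_i$. Give an edge with letter $\sigma$ the negative of the $\sigma$-column of $A_i$ as its cost. Cycles in the product project to cycles in the graph, so the product is conservative. Each edge modification of the graph causes constantly many in the product.

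By Theorem 6, we can maintain the triples $(s,t,b_i)$ for which some $L_i$-path from $s$ to $t$ satisfies $-A_iz_i\le b_i$. The query holds exactly if there are such triples, consistent with its node variables, with $\sum_i b_i\le-b$. Simple paths in the products suffice, so the $b_i$ can be polynomially bounded. The condition is therefore first-order. ∎

## 5 Conclusion

A polynomial-size dictionary describes the costs of optimal paths after any polylogarithmic number of deletions, in arbitrary directed graphs. This gives updates of depth $O(\log\log n)$ without counting gates. Two gaps separate our results from the conjecture of [18].

The iterations in Lemma 5 serve only to join polylogarithmically many pieces. We do not know how to avoid them when several costs are present.

**Open problem 1.** Is the relation of Theorem 6 in DynFO for two costs under single modifications?

The shortcuts of Theorem 2 change the length of a path in a way that we do not control. Theorem 7 therefore gives no guarantee for a path $P$ of length $\ell$ that is far from shortest and has $\Delta<g(P)<\ell/\Delta$.

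**Open problem 2.** Can all distances in arbitrary directed graphs be maintained in DynFOLL?
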